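# A complete system of difference equations for the τ-functions of loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addabbo and Bergvelt showed that the τ-functions of unipotent loops in $GL_3$, and later in $GL_n$, satisfy bilinear difference equations generalizing the $Q$-system. We give one explicit bilinear system for all simply laced Lie algebras, including $E_8$, and prove the converse: every nondegenerate solution with the natural boundary conditions is the τ-function of a unique formal unipotent loop. The converse fails for the original $3Q$-system. We also solve the initial value problem over $\mathbb Z$, determine all polynomial relations among the τ-functions, and construct solutions consisting of characters.

## 1. Introduction

### 1.1. Previous results

The main theorem of [AB1, Theorem 3.8] states that the τ-functions of a unitriangular loop in $GL_3$ satisfy four bilinear difference equations, called the $3Q$-system. For $GL_2$ the τ-functions are Hankel determinants and the equation is the classical $Q$-system.

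The strongest extension I know is [AB2]. It gives bilinear equations for the loop group of $GL_n$ for every $n$, and also a $GL_\infty$ version that is not considered here. Related type $A$ systems occur in Hermite–Padé approximation [DS]. For general simply laced type there are the Kac–Wakimoto hierarchies [KW] and Kostov's equations for ADE matrix models [Ko], both of which involve derivatives in continuous times.

This paper gives a pure difference system, uniform in the type, and proves that it *characterizes* the τ-functions. To my knowledge the characterization is new already for $GL_3$.

### 1.2. The system

Let $\mathfrak g$ be a simply laced simple Lie algebra of rank $r\ge2$. Write $\Phi$ for the roots, $\Phi_+$ for the positive roots, $\alpha_i$ for the simple roots, $\varpi_i$ for the fundamental weights, and $W$ for the Weyl group. Let $Q\subset P$ be the root and weight lattices, with $|\alpha|^2=2$ for roots. Put $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. We write $a\le b$ if $b-a\in Q_+$, and $\operatorname{ht}$ for height.

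Define a bimultiplicative map $\varepsilon:Q\times Q\to\{\pm1\}$ by
$$
\varepsilon(\alpha_i,\alpha_j)=1\ \ (i<j),\qquad \varepsilon(\alpha_i,\alpha_i)=-1,\qquad \varepsilon(\alpha_i,\alpha_j)=(-1)^{(\alpha_i,\alpha_j)}\ \ (i>j).
$$
Then $\varepsilon(a,a)=(-1)^{|a|^2/2}$.

Call $\xi\in P$ *small* if $|(\xi,\alpha)|\le2$ for all $\alpha\in\Phi$. Call it *minuscule* if $\xi\neq0$ and $|(\xi,\alpha)|\le1$ for all $\alpha\in\Phi$. Dominance is not required.

The unknowns are elements $T_k^\mu$ of a commutative ring, indexed by $k\in Q$ and $\mu\in P$. Whenever
$$\eta=\mu-\nu\quad\text{and}\quad \xi=\eta+k-l$$
are both small, we impose
$$
\frac{|\xi|^2-|\eta|^2}{2}\,T_k^\mu T_l^\nu
+\sum_{\substack{\alpha\in\Phi\\(\alpha,\xi)=2}}\varepsilon(\alpha,k-l)\,T_{k-\alpha}^{\mu}T_{l+\alpha}^{\nu}
=\sum_{\substack{\alpha\in\Phi\\(\alpha,\eta)=2}}\varepsilon(k-l,\alpha)\,T_{k+\alpha}^{\mu-\alpha}T_{l-\alpha}^{\nu+\alpha}.
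\tag{C}
$$
These are the translates, over $Q\times P$, of finitely many equations with integer coefficients.

Suppose that $\eta=0$ and $\xi=\kappa$ with $|\kappa|^2=4$. The roots in the sum then come in pairs $\alpha+\alpha'=\kappa$, with equal signs because $\varepsilon(\kappa,\kappa)=1$. We always divide this instance of (C) by $2$:
$$
T_k^\mu T_{k-\kappa}^\mu+\sum_{\{\alpha,\alpha'\}:\ \alpha+\alpha'=\kappa}\varepsilon(\alpha,\kappa)\,T_{k-\alpha}^\mu T_{k-\alpha'}^\mu=0. \tag{C$_0$}
$$
In type $A$ this is the octahedron recurrence. In types $E_6,E_7,E_8$ it has $5,6,8$ terms respectively.

For each minuscule $\varpi$ we also consider
$$
(T_k^\mu)^2=\sum_{\beta\in W\varpi-\varpi}T_{k+\beta}^{\mu+\varpi}\,T_{k-\beta}^{\mu-\varpi}. \tag{M}
$$
In the excluded rank one case, (M) is the classical $Q$-system. The boundary conditions are those of [AB1]:
$$
T_0^\mu=1,\qquad T_k^\mu=0\quad\text{for }k\notin Q_+. \tag{B}
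$$
A family is *nondegenerate* if every $T_k^\mu$ with $k\in Q_+$ is a non-zero-divisor.

### 1.3. Results

Let $X_\alpha(n)=X_\alpha\otimes z^n$ be the real root vectors of the affine algebra $\widehat{\mathfrak g}$. Section 2 recalls the level one modules $V^\mu$ and their extremal vectors $|k\rangle$. The τ-functions of a loop $g$ are
$$\tau_k^\mu(g)=\langle k|g|0\rangle_\mu .$$

**Theorem 1.** *Let $g$ be any finite product of elements $\exp(cX_\alpha(n))$ with $c\in\mathbb C$, $\alpha\in\Phi$, $n\in\mathbb Z$. Then $\tau(g)$ satisfies (C) and (M).*

No triangularity is assumed in Theorem 1. Now put $Y_{\gamma,j}=X_\gamma(-j-1)$ for $\gamma\in\Phi_+$ and $j\in\mathbb Z$. A *formal unipotent loop* is a product
$$
g(c)=\prod_{\gamma,j}\exp(c_{\gamma,j}Y_{\gamma,j}),
$$
in which $j$ decreases from left to right and ties are broken by a fixed order on $\Phi_+$. Regard the $c_{\gamma,j}$ as indeterminates, put $A=\mathbb Z[c_{\gamma,j}]$, and define $\tau_k^\mu=\tau_k^\mu(g(c))$ by expanding the product. For each $(\gamma,j)$ choose any $\mu_{\gamma,j}\in P$ with $(\gamma,\mu_{\gamma,j})=j$.

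**Theorem 2.**

(a) *Each $\tau_k^\mu$ lies in $A$, and it is nonzero for $k\in Q_+$. The family $\tau$ satisfies (B), (C) and (M). The elements $t_{\gamma,j}=\tau_\gamma^{\mu_{\gamma,j}}$ freely generate the commutative ring $A$.*

(b) *Let $T$ be a nondegenerate solution of (B) and (C) in any commutative ring $R$. There is a unique homomorphism $\varphi:A\to R$ with $T_k^\mu=\varphi(\tau_k^\mu)$ for all $k,\mu$.*

(c) *Let $S=\mathbb Z[T_k^\mu:k\in Q_+\setminus\{0\},\ \mu\in P]$ be a polynomial ring, and let $J$ be the ideal generated by (C) after substituting (B). A polynomial $F\in S$ vanishes on $\tau$ if and only if $mF\in J$ for some monomial $m$.*

So the free initial data consist of one doubly infinite sequence for each positive root, and every entry is an integer polynomial in these data. By (c), every polynomial relation among the τ-functions follows from (C) and (B) after cancelling a monomial. In type $A$ this includes the $nQ$-relations of [AB2], up to sign conventions.

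There are three further results.

- Section 6 recovers the $3Q$-system from Theorem 1 and shows that its four equations do **not** characterize τ-functions.
- Section 7 extends the characterization to non-simply-laced and twisted loop groups by folding.
- Section 8 answers the question in [AB1, §1] of whether the $3Q$-system has solutions with a representation-theoretic meaning. It does so in all simply laced types.

Deriving bilinear identities from the Casimir operator goes back to [PK, KW], and deriving them from intertwiners is the method of [GKLMM]. The smallness condition selects components of the Casimir identity that contain no derivatives. The main new step, in Section 5, is that these components suffice.

## 2. Preliminaries

### 2.1. Roots and weights

We use the following standard facts [Bo].

- $W$ is transitive on $\Phi$.
- A dominant minuscule weight is fundamental.
- The minuscule $W$-orbits correspond bijectively to the nonzero classes of $P/Q$. Each is the set of shortest vectors in its class.

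By Cauchy–Schwarz, a weight $\xi$ with $|\xi|^2\le4$ is small.

**Lemma 3.** *Let $\gamma$ be a root.*

(i) *Every minuscule orbit meets $\gamma^\perp$.*

(ii) *The lattice $P\cap\gamma^\perp$ is generated by the roots and minuscule weights that it contains.*

(iii) *If $\beta$ is a root with $(\beta,\gamma)=1$, there are small weights $\xi,\eta$ such that*
$$\xi-\eta=\beta+\gamma,\qquad(\xi,\beta)=(\xi,\gamma)=2,\qquad(\eta,\beta)=(\eta,\gamma)=-1.$$

*Proof.* (i) The weight $\varpi_i$ is orthogonal to $\alpha_j$ for $j\ne i$. Now use transitivity of $W$ on $\Phi$.

(ii) We may assume that $\gamma$ is the highest root. In type $A_{n-1}$ we have $P=\mathbb Z^n/\mathbb Z(1,\dots,1)$ and $\gamma=e_1-e_n$. The lattice in question is generated by the minuscule weights $e_2,\dots,e_{n-1}$.

In types $D$ and $E$ the highest root is a fundamental weight $\varpi_i$. Hence $Q\cap\gamma^\perp$ is generated by the $\alpha_j$ with $j\neq i$. By (i), each nonzero class of $P/Q$ has a minuscule representative in $\gamma^\perp$.

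(iii) If $r=2$, take $\eta=-(\beta+\gamma)/3$ and $\xi=-2\eta$.

If $r\ge3$, irreducibility gives a root that is neither in the plane of $\beta,\gamma$ nor orthogonal to it. Its pairings with the six roots of that plane lie in $\{0,\pm1\}$. Its projection to the plane is therefore one of the six minuscule weights of $A_2$. The group $\pm W(A_2)$ permutes these transitively, so some root $\eta$ has $(\eta,\beta)=(\eta,\gamma)=-1$. Then $\xi=\eta+\beta+\gamma$ has $|\xi|^2=4$ and the required pairings. ∎

### 2.2. Level one modules

We recall the Frenkel–Kac construction ([FK]; [K, §7.8 and §14.8]). Choose root vectors with $(X_\alpha,X_{-\alpha})=-1$ and $[X_\alpha,X_\beta]=\varepsilon(\alpha,\beta)X_{\alpha+\beta}$ whenever $\alpha+\beta\in\Phi$.

Let $\mathcal F$ be the Fock space of the Heisenberg modes $h(n)$, where $h\in\mathfrak h$ and $n\ne0$. For $\mu\in P$ put $V^\mu=\mathcal F\otimes\mathbb C[Q]$. Let $h(0)$ act on $\mathcal F\otimes e^k$ by $(h,\mu+k)$. Define $X_\alpha(w)=\sum_nX_\alpha(n)w^{-n-1}$ by
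$$
X_\alpha(w)(u\otimes e^k)=\varepsilon(\alpha,k)\,w^{(\alpha,\mu+k)}\;
e^{\sum_{n>0}\alpha(-n)w^n/n}\,e^{-\sum_{n>0}\alpha(n)w^{-n}/n}\,u\otimes e^{k+\alpha}.
$$
This makes $V^\mu$ an integrable highest weight module of level one. Its energy operator is $L_0=\deg u+\frac12|\mu+k|^2$, and $[L_0,X_\alpha(n)]=-nX_\alpha(n)$.

Put $|k\rangle=1\otimes e^k$, and let $\langle k|$ extract the coefficient of $|k\rangle$. With $p=(\alpha,\mu+k)$, the definition gives
$$
X_\alpha(n)|k\rangle=\begin{cases}0,&n>-1-p,\\ \varepsilon(\alpha,k)|k+\alpha\rangle,&n=-1-p,\end{cases}
\qquad
\langle k|X_\alpha(n)=\begin{cases}0,&n<1-p,\\ -\varepsilon(\alpha,k)\langle k-\alpha|,&n=1-p.\end{cases}
\tag{1}
$$

For $\beta\in Q$, the map $u\otimes e^k\mapsto\varepsilon(k,\beta)\,u\otimes e^{k+\beta}$ is a module isomorphism $V^{\mu+\beta}\to V^\mu$. Hence
$$
\langle k|g|\beta\rangle_\mu=\varepsilon(k-\beta,\beta)\,\tau_{k-\beta}^{\mu+\beta}(g). \tag{2}
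$$

Finally, commuting the exponentials gives the usual correlation function. If $\gamma_1+\dots+\gamma_N=k$, then
$$
\langle k|X_{\gamma_1}(w_1)\cdots X_{\gamma_N}(w_N)|0\rangle_\mu
=\prod_s w_s^{(\gamma_s,\mu)}\prod_{s<t}\varepsilon(\gamma_s,\gamma_t)(w_s-w_t)^{(\gamma_s,\gamma_t)}, \tag{3}
$$
expanded in $|w_1|>\dots>|w_N|$. If the roots do not sum to $k$, the left side is zero.

## 3. Proof of Theorem 1

Write $|k,l\rangle=|k\rangle\otimes|l\rangle$, and similarly for covectors. The algebra acts diagonally on tensor products.

### 3.1. Equation (C)

Let $h_i$ be an orthonormal basis of $\mathfrak h$. On $V^\mu\otimes V^\nu$ consider
$$
\Omega=L_0\otimes1+1\otimes L_0-\sum_{i,n}h_i(n)\otimes h_i(-n)+\sum_{\alpha,n}X_\alpha(n)\otimes X_{-\alpha}(-n).
$$
This is minus the Casimir tensor of the affine Kac–Moody algebra. It commutes with the diagonal action ([PK]; [K, §14.12]), and hence with $g\otimes g$.

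The Heisenberg terms with $n\neq0$ kill both $|0,0\rangle$ and $\langle k,l|$. The $L_0$ terms and the Heisenberg zero modes together act on these two vectors by $\frac12|\eta|^2$ and $\frac12|\xi|^2$ respectively.

By (1), $X_{-\alpha}(n)\otimes X_\alpha(-n)$ kills $|0,0\rangle$ unless
$$1+(\alpha,\nu)\le n\le-1+(\alpha,\mu).$$
Since $\eta$ is small, this forces $(\alpha,\eta)=2$ and equality on both sides. Therefore
$$
\Omega|0,0\rangle=\tfrac12|\eta|^2|0,0\rangle+\sum_{(\alpha,\eta)=2}|{-\alpha},\alpha\rangle .
$$

Likewise, $X_\alpha(n)\otimes X_{-\alpha}(-n)$ kills $\langle k,l|$ unless
$$1-(\alpha,\mu+k)\le n\le-1-(\alpha,\nu+l).$$
Since $\xi$ is small, we obtain
$$
\langle k,l|\Omega=\tfrac12|\xi|^2\langle k,l|+\sum_{(\alpha,\xi)=2}\varepsilon(\alpha,k-l)\langle k-\alpha,l+\alpha| .
$$

Insert these formulas in $\langle k,l|\Omega(g\otimes g)|0,0\rangle=\langle k,l|(g\otimes g)\Omega|0,0\rangle$. By (2),
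$$
\langle k|g|{-\alpha}\rangle_\mu\,\langle l|g|\alpha\rangle_\nu=\varepsilon(k-l,\alpha)\,\tau_{k+\alpha}^{\mu-\alpha}(g)\,\tau_{l-\alpha}^{\nu+\alpha}(g).
$$
This gives (C).

### 3.2. Equation (M)

Put $O=W\varpi-\varpi$. The lowest energy spaces of $V^\varpi$ and $V^{-\varpi}$ are dual minuscule $\mathfrak g$-modules. Their tensor product contains a nonzero invariant vector, which is killed by $\mathfrak g[z]$.

A tensor product of integrable highest weight modules is completely reducible [K, §10.7]. The invariant vector therefore generates a direct summand isomorphic to the irreducible vacuum module of level two. The vector $|0,0\rangle\in V^0\otimes V^0$ generates another copy of that module. We obtain a homomorphism
$$\Pi:V^\varpi\otimes V^{-\varpi}\to V^0\otimes V^0$$
that lowers energy by $|\varpi|^2$ and has $|0,0\rangle$ in its image.

In the source, $|k+\beta,k-\beta\rangle$ has weight $2k$ and energy $|k|^2+|\varpi+\beta|^2$. The space of weight $2k$ and energy $|k|^2+|\varpi|^2$ is thus spanned by these vectors with $\beta\in O$. The corresponding space in the target is spanned by $|k,k\rangle$. Hence there are scalars $p(k,\beta)$, not all zero, such that
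$$
\Pi|k+\beta,k-\beta\rangle=p(k,\beta)|k,k\rangle,\qquad
\langle k,k|\Pi=\sum_{\beta\in O}p(k,\beta)\langle k+\beta,k-\beta| .
$$

*The scalar is independent of $\beta$.* Suppose $(\alpha,\varpi+\beta)=-1$, and put $n=-(\alpha,k)$. By (1), $\langle k,k|X_\alpha(n)=0$ in the target, while in the source
$$
X_\alpha(n)|k+\beta,k-\beta-\alpha\rangle
=\varepsilon(\alpha,k+\beta)\big(|k+\beta+\alpha,k-\beta-\alpha\rangle-|k+\beta,k-\beta\rangle\big).
$$
Applying $\langle k,k|\Pi$ gives $p(k,\beta+\alpha)=p(k,\beta)$. These steps are the reflections of $\varpi+\beta$, so they connect $O$.

*The scalar is independent of $k$.* Given a root $\alpha$, use Lemma 3(i) to choose $\beta\in O$ with $(\alpha,\varpi+\beta)=0$. By (1), the operator $\frac12X_\alpha(-1-(\alpha,k))^2$ sends
$$
|k+\beta,k-\beta\rangle\mapsto|k+\alpha+\beta,k+\alpha-\beta\rangle,\qquad |k,k\rangle\mapsto|k+\alpha,k+\alpha\rangle .
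$$
So $p(k+\alpha,\beta)=p(k,\beta)$.

We may now normalize $p=1$. Adding $\mu$ to a superscript replaces each operator $X_\alpha(n)$ by $X_\alpha(n+(\alpha,\mu))$. So $\Pi$ also intertwines $g\otimes g$ as a map $V^{\mu+\varpi}\otimes V^{\mu-\varpi}\to V^\mu\otimes V^\mu$. The identity
$$\langle k,k|(g\otimes g)\Pi|0,0\rangle=\langle k,k|\Pi(g\otimes g)|0,0\rangle$$
is (M). ∎

## 4. Proof of Theorem 2(a)

The coefficient of $\prod c_{\gamma,j}^{n_{\gamma,j}}$ in $\tau_k^\mu$ is
$$
\frac{\langle k|Y_{\gamma_1,j_1}\cdots Y_{\gamma_N,j_N}|0\rangle_\mu}{\prod n_{\gamma,j}!}, \tag{4}
$$
where the operators form the corresponding ordered monomial, so that $j_1\ge\dots\ge j_N$. The numerator is the coefficient of $\prod w_s^{j_s}$ in (3). It vanishes unless $\sum\gamma_s=k$, which proves (B).

*Finiteness.* Suppose $k\ne0$ and (4) is nonzero. Then $N\le\operatorname{ht}k$, and (1) gives
$$(\gamma_1,\mu+k)-2\ge j_1\ge\dots\ge j_N\ge(\gamma_N,\mu).$$
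So $\tau_k^\mu$ is a polynomial.

*Integrality.* Group the variables $w_s$ into blocks on which $(\gamma_s,j_s)$ is constant. Then (3) equals $F\prod\Delta^2$, with one Vandermonde determinant $\Delta$ for each block. The series $F$ has integer coefficients and is symmetric in each block. The monomial $\prod w_s^{j_s}$ is also symmetric in each block.

Expand one copy of each $\Delta$ as a sum over permutations. The resulting $\prod n_{\gamma,j}!$ terms all contribute the same integer to the numerator of (4). So (4) is an integer.

*Nonvanishing.* For $k\in Q_+$, formula (3) shows that $u\mapsto\langle k|u|0\rangle_\mu$ is a nonzero functional on the enveloping algebra of the span of the $Y_{\gamma,j}$. The ordered monomials form a Poincaré–Birkhoff–Witt basis of this algebra. So some coefficient (4) is nonzero.

*The equations.* Any one instance of (C) or (M) involves finitely many $c_{\gamma,j}$. Set the others to zero. By Theorem 1 the equation holds for all complex values of the remaining ones, so it holds in $A$.

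*Generators.* By (3),
$$
\tau_\gamma^\mu=c_{\gamma,(\gamma,\mu)}+\big(\text{an integer polynomial in the }c_{\beta,j}\text{ with }\operatorname{ht}\beta<\operatorname{ht}\gamma\big). \tag{5}
$$
By induction on height, $c_{\gamma,j}\mapsto t_{\gamma,j}$ is an automorphism of $A$. ∎

## 5. Proof of Theorem 2(b) and (c)

### 5.1. Part (b)

By (a) there is a unique $\varphi:A\to R$ with $\varphi(t_{\gamma,j})=T_\gamma^{\mu_{\gamma,j}}$. The family $T'=\varphi(\tau)$ satisfies (B) and (C). We prove $T_k^\mu=T_k'^\mu$ for all $\mu$ by induction on the height of $k\in Q_+$.

Fix $k\neq0$, assume the claim for smaller heights, and put $D^\mu=T_k^\mu-T_k'^\mu$. Call a product with lower indices $a,b$ *known* if one of $a,b$ lies outside $Q_+$, or if both have height less than $\operatorname{ht}k$. Known products agree for $T$ and $T'$. In each case below we subtract an instance of (C) for $T'$ from the same instance for $T$, so the known products cancel.

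**Case 1: $k=\gamma$ is a root.**

Let $\eta\perp\gamma$ be a root or a minuscule weight. Then $\xi=\eta+\gamma$ is small. Indeed, if $\eta$ is a root then $|\xi|^2=4$. If $\eta$ is minuscule, then $(\xi,\gamma)=2$ and $|(\xi,\alpha)|\le1+1$ for $\alpha\neq\pm\gamma$.

Use (C) with $l=0$ and $\nu=\mu-\eta$. A product is known unless its lower indices are $\gamma$ and $0$, in either order. There are two such products on the left: the first term, with coefficient $1$, and the term $\alpha=\gamma$, with coefficient $-1$. On the right one would need $\alpha=-\gamma$, which does not occur because $(\gamma,\eta)=0$.

Thus $D^\mu=D^{\mu-\eta}$. By Lemma 3(ii), $D^\mu$ depends only on $(\gamma,\mu)$. It vanishes at every $\mu_{\gamma,j}$, so $D=0$.

From now on $k$ is not a root. Choose $\kappa$ **of maximal height** in the nonempty finite set
$$\{\kappa\in Q:\ 0<\kappa\le k,\ |\kappa|^2\le4\}.$$

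**Case 2: $|\kappa|^2=4$.**

Use (C$_0$), and consider a pair of roots with $\alpha+\alpha'=\kappa$. If both are positive, their product is known. If one is negative, say $\alpha$, then $\alpha'$ is a positive root of height greater than $\operatorname{ht}\kappa$. By maximality $k-\alpha'\notin Q_+$, so the product is again known.

Therefore $D^\mu T_{k-\kappa}^\mu=0$, and nondegeneracy gives $D=0$.

In the remaining cases $\kappa=\gamma$ is a root and $k\ne\gamma$. Maximality implies
$$
(\beta,\gamma)\ge1\quad\text{for every positive root }\beta\le k-\gamma, \tag{6}
$$
since otherwise $|\gamma+\beta|^2\le4$.

**Case 3: some positive root $\beta\le k-\gamma$ has $(\beta,\gamma)=1$.**

Take $\xi,\eta$ from Lemma 3(iii). Use (C) with $l=k-\gamma-\beta\in Q_+$ and $\nu=\mu-\eta$. The coefficient of $T_k^\mu T_l^\nu$ is $\frac12(\xi+\eta,\beta+\gamma)=1$.

Every other product has lower indices $k-\alpha$ and $l+\alpha$, for a root $\alpha$ with $(\alpha,\xi)=2$ or $(\alpha,\eta)=-2$. Suppose that both indices lie in $Q_+$.

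- If $\alpha>0$, then $\alpha\le k$, so $\operatorname{ht}\alpha\le\operatorname{ht}\gamma$ by maximality. Both indices then have height less than $\operatorname{ht}k$.
- If $\alpha<0$, then $-\alpha\le l\le k-\gamma$. By (6), $\gamma+\alpha$ is a root or zero. But $(\gamma+\alpha,\xi)=4$ or $(\gamma+\alpha,\eta)=-3$, which contradicts smallness.

So all the other products are known. Hence $D^\mu T_l^\nu=0$ and $D=0$.

**Case 4: there is no such $\beta$.**

By (6), every simple root $\le k-\gamma$ equals $\gamma$. So $\gamma$ is simple and $k=m\gamma$ with $m\ge2$.

Since $r\ge2$, there is a root $\beta$ with $(\beta,\gamma)=1$. Lemma 3(iii) gives a small $\xi_0$ with $(\xi_0,\beta)=(\xi_0,\gamma)=2$. Its reflections
$$\xi=\xi_0-2\beta,\qquad\eta=\xi_0-2\gamma$$
are also small. Use (C) with $\nu=\mu-\eta$ and with $(k-\beta,\ k-2\gamma+\beta)$ in place of $(k,l)$. Its first term is zero, since $|\xi|=|\eta|$.

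The lower indices of each product sum to $(2m-2)\gamma$. As $\gamma$ is simple, a product is known unless both indices are multiples of $\gamma$. The first index is $k-\beta+\delta$, where $\delta=-\alpha$ on the left and $\delta=\alpha$ on the right. The only roots in $\beta+\mathbb Z\gamma$ are $\beta$ and $\beta-\gamma$.

- If $\delta=\beta-\gamma$, both indices are $(m-1)\gamma$, and the product is known.
- The value $\delta=\beta$ occurs on the left, since $(-\beta,\xi)=2$. It does not occur on the right, since $(\beta,\eta)=0$.

Hence $D^\mu T_{(m-2)\gamma}^\nu=0$ and $D=0$. This completes the induction. ∎

### 5.2. Part (c)

If $mF\in J$, then $m(\tau)F(\tau)=0$ in the domain $A$. By (a), $m(\tau)\neq0$, so $F(\tau)=0$.

Conversely, let $R$ be the ring obtained from $S/J$ by inverting all the variables. The images of the variables form a nondegenerate solution in $R$. By (b), the natural map $S\to R$ factors through $F\mapsto F(\tau)$. If $F(\tau)=0$, then $F$ is zero in $R$. This means that $mF\in J$ for some monomial $m$. ∎

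**Remark.** Nondegeneracy cannot be omitted in (b). The family $\tau_k^\mu(1)=\delta_{k,0}$ solves (C) and (M), and so do its translates. The two lower indices in any product differ by a bounded amount. So $\delta_{k,0}+\delta_{k,k_0}$ solves (B), (C) and (M) whenever $k_0\in Q_+$ is sufficiently long. This family has the same initial data as $\tau(1)$ but differs from it, so it is not a specialization of $\tau$.

## 6. The original $3Q$-system

Let $\mathfrak g=\mathfrak{sl}_3$. Write $k=p\alpha_1+q\alpha_2$ and $\mu=a\varpi_1+b(\varpi_2-\varpi_1)$. Take
$$
g=\exp\Big(\sum_jc_jY_{\alpha_1,j}\Big)\exp\Big(-\sum_jd_jY_{\alpha_1+\alpha_2,j}\Big)\exp\Big(\sum_je_jY_{\alpha_2,j}\Big).
$$
Theorem 1 applies coefficientwise in the formal variables $c_j,d_j,e_j$. Comparing (3) with the residue formula [AB1, Theorem 3.2] shows that the τ-functions of [AB1] are
$$
\tau_{p,q}^{(a,b)}=(-1)^{\binom p2+\binom q2+(k,\mu)}\,\tau_k^\mu(g). \tag{7}
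$$

Now take (C) with $(\xi,\eta)=(2\varpi,-\varpi)$, and take (M), for $\varpi=\varpi_1$ and $\varpi=\varpi_2-\varpi_1$. Showing only the superscript that varies, these are
$$
\begin{aligned}
&T^{a}_{p+1,q}T^{a+1}_{p-1,q-1}+T^{a}_{p,q}T^{a+1}_{p,q-1}=T^{a}_{p,q-1}T^{a+1}_{p,q},\\
&T^{b}_{p,q+1}T^{b+1}_{p+1,q}+T^{b}_{p,q}T^{b+1}_{p+1,q+1}=T^{b}_{p+1,q+1}T^{b+1}_{p,q},\\
&(T^{a}_{p,q})^2=T^{a+1}_{p,q}T^{a-1}_{p,q}+T^{a+1}_{p-1,q}T^{a-1}_{p+1,q}+T^{a+1}_{p-1,q-1}T^{a-1}_{p+1,q+1},\\
&(T^{b}_{p,q})^2=T^{b+1}_{p,q}T^{b-1}_{p,q}+T^{b+1}_{p+1,q}T^{b-1}_{p-1,q}+T^{b+1}_{p,q-1}T^{b-1}_{p,q+1}.
\end{aligned} \tag{8}
$$
After the sign change (7), these are exactly the four equations [AB1, (1.3)]. So Theorem 1 contains the main theorem of [AB1].

**Proposition 4.** *Equations (8) and (B) have a nondegenerate real solution that is not the τ-function of any formal unipotent loop.*

*Proof.* Let $m_1,m_2$ be finite measures on compact intervals of $(0,\infty)$, with the interval of $m_2$ strictly to the left of that of $m_1$. For $p,q\ge0$ put
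$$
Z_{p,q}(m_1,m_2)=\frac{(-1)^{\binom p2+\binom q2}}{p!\,q!}\int\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(x_i-y_j)}\prod_{i=1}^p dm_1(x_i)\prod_{j=1}^q dm_2(y_j).
$$
Put $Z_{p,q}=0$ otherwise.

In $g$ take $d_j=0$. For $|j|\le n$ take $c_j=\int x^jdm_1$ and $e_j=\int y^jdm_2$, and set the remaining coefficients to zero. The expansion (3) converges absolutely and uniformly on the domain of integration. Letting $n\to\infty$ shows that $Z_{p,q}(x^{a-b}m_1,\,y^bm_2)$ satisfies (8).

Now define
$$
T_{p,q}^{a,b}=Z_{p,q}\Big(x^a(x+1)^{-b}\,dx\big|_{[3,4]},\ (y+1)^b\,dy\big|_{[1,2]}\Big).
$$
For fixed $b$, this is the restriction of a solution of the kind just constructed. The same holds for fixed $a$: use $x+1$ and $y+1$ as the integration variables, which leaves the kernel unchanged. Each equation in (8) keeps either $a$ or $b$ fixed, so $T$ satisfies (8).

The integrands are positive, so $T$ is nondegenerate. But $T_{1,0}^{1,1}<1=T_{1,0}^{0,0}$, whereas by (5) the function $\tau_{\alpha_1}^\mu$ depends only on $a-b$. ∎

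Together with Theorem 2, this shows that on nondegenerate families satisfying (B), the system (C) is strictly stronger than the $3Q$-system.

## 7. Non-simply-laced and twisted loops

Work over $\mathbb C$, and let $\mathfrak n=\bigoplus_{\gamma>0}\mathbb CX_\gamma$. Splitting $g(c)$ between $j=0$ and $j=-1$ identifies formal unipotent loops with pairs
$$(g_-,g_+)\in\exp\big(z^{-1}\mathfrak n[[z^{-1}]]\big)\times\exp\big(\mathfrak n[[z]]\big).$$
The second group acts on $V^\mu$, the first acts on its graded dual, and $\tau_k^\mu(g)=\langle k|g_-g_+|0\rangle_\mu$.

Let $\sigma$ be a diagram automorphism of order $d$, and let $\zeta^d=1$. The bimultiplicative form $f(k,l)=\varepsilon(k,l)\varepsilon(\sigma k,\sigma l)$ satisfies $f(k,k)=1$. For $k=\sum k_i\alpha_i$ put
$$\chi(k)=\prod_{i<j}f(\alpha_i,\alpha_j)^{k_ik_j}.$$
Then $\chi(k+l)=\chi(k)\chi(l)f(k,l)$. It follows that
$$\hat\sigma X_\gamma(n)=\zeta^{-n}\chi(\gamma)X_{\sigma\gamma}(n)$$
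defines automorphisms of both groups.

For $\zeta=1$ the fixed pairs are the formal unipotent loops of $\mathfrak g^\sigma$. This covers types $B$, $C$, $F_4$ and $G_2$. For primitive $\zeta$ they are the formal unipotent loops of the twisted loop algebra.

**Corollary 5.** *A nondegenerate complex solution $T$ of (B) and (C) is the τ-function of a $\hat\sigma$-fixed formal unipotent loop if and only if*
$$T_{\sigma k}^{\sigma\mu}=\chi(k)\,\zeta^{(k,\mu)+|k|^2/2}\,T_k^\mu\quad\text{for all }k,\mu.$$

*Proof.* A monomial $\prod X_{\gamma_s}(n_s)$ contributing to $\tau_k^\mu$ has $-\sum n_s=(k,\mu)+|k|^2/2$, by the energy grading. Together with (3) and the identity for $\chi$, this gives
$$\tau_{\sigma k}^{\sigma\mu}(\hat\sigma g)=\chi(k)\,\zeta^{(k,\mu)+|k|^2/2}\,\tau_k^\mu(g).$$
By Theorem 2, $T=\tau(g)$ for a unique $g$. The stated symmetry says that $\tau(\hat\sigma g)=\tau(g)$, which is equivalent to $\hat\sigma g=g$. ∎

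## 8. Solutions by characters

Orient each edge of the Dynkin diagram from the larger index to the smaller. Every orientation arises from some numbering. Fix finite-dimensional vector spaces $F_1,\dots,F_r$.

For $k=\sum k_i\alpha_i\in Q_+$ put $U_i=\mathbb C^{k_i}$. The space of framed representations of the quiver is
$$
\operatorname{Rep}_k=\bigoplus_{j\to i}\operatorname{Hom}(U_j,U_i)\oplus\bigoplus_i\operatorname{Hom}(F_i,U_i).
$$
For $m\in\mathbb Z^r$, its space of semi-invariants is
$$
SI(k,m)=\Big(\mathbb C[\operatorname{Rep}_k]\otimes\bigotimes_i(\det U_i)^{m_i}\Big)^{\prod GL(U_i)}.
$$
This is a module over $\prod GL(F_i)$. It is finite-dimensional, because scaling each $U_i$ by $t^{r+1-i}$ acts on $\operatorname{Rep}_k$ with positive weights.

**Theorem 6.** *For $k\in Q_+$ put*
$$
T_k^\mu=\operatorname{ch}SI(k,m),\qquad m_i=(\alpha_i,\mu)+k_i-1-\sum_{j\to i}k_j,
$$
*and put $T_k^\mu=0$ otherwise. Then $T$ satisfies (B), (C) and (M).*

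*Proof.* Evaluate all characters at a fixed element of $\prod GL(F_i)$. Let $H_i(u)=\sum_{n\ge0}h_{i,n}u^n$, where $h_{i,n}=\operatorname{ch}\operatorname{Sym}^nF_i$. Put
$$g=g_1\cdots g_r,\qquad g_i=\exp\sum_{n\ge0}h_{i,n}Y_{\alpha_i,n}.$$
By the energy grading, only finitely many $n$ contribute to a given $\tau_k^\mu(g)$. So Theorem 1 applies, and (B) is clear.

Use (3) with $k_i$ variables $w_{ia}$ for the root $\alpha_i$. Substitute
$$
-(u-v)^2=uv(1-u/v)(1-v/u),\qquad (u-v)^{-1}=u^{-1}(1-v/u)^{-1}.
$$
Then $\tau_k^\mu(g)$ is the constant term of
$$
\frac1{\prod_ik_i!}\prod_i\prod_{a\ne b}\Big(1-\frac{w_{ia}}{w_{ib}}\Big)\;
\prod_{i,a}w_{ia}^{m_i}H_i(w_{ia}^{-1})\;
\prod_{j\to i}\prod_{a,b}\Big(1-\frac{w_{jb}}{w_{ia}}\Big)^{-1}.
$$
By Weyl's integration formula, this constant term is $\operatorname{ch}SI(k,m)$. ∎

For example, take type $A_r$ with its standard numbering and $F_1=\dots=F_{r-1}=0$. Suppose that $k_1\le\dots\le k_r$ and that all $m_i\ge0$. Applying Cauchy's formula successively at the vertices $1,\dots,r$ identifies $SI(k,m)$ with the Schur module of $F_r$ whose diagram has $m_i$ columns of height $k_i$ for each $i$.

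The classical $Q$-system is solved by Schur functions of rectangles, which are the Kirillov–Reshetikhin characters. In the same way, the $3Q$-system has a solution containing all Schur functions whose diagrams have at most two column heights. The third equation of (8), at $(k_1,k_2)=(1,2)$ and $m=(1,1)$, reads
$$s_{21}^2=s_{31}s_{11}+s_{11}s_{22}+s_{222}.$$
Schur function identities of this kind were studied by Kleber [Kl]. Theorem 6 connects them with the $3Q$-system and gives analogous identities for every Dynkin quiver.
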